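# Approximating the Minimum Number of Matches in Heat Exchanger Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the minimum number of matches problem of heat exchanger network synthesis, with $N$ streams and $k$ temperature intervals. An $O(k)$ approximation has been known since 2004, and whether a constant ratio is possible has remained open. We first give a randomized algorithm with ratio $O(\sqrt{k\log k})$. We then prove that no constant ratio is possible unless P = NP. Unless NP has quasi-polynomial algorithms, neither is the ratio $k^c$, for an absolute constant $c>0$, nor the ratio $2^{(\log Nk)^{1-\epsilon}}$. The best achievable ratio therefore grows as a power of $k$, whose exponent we do not determine. We also show by an explicit example that a logarithmic guarantee published for a greedy heuristic does not hold.

## I. Introduction

A process plant saves energy by using streams that must be cooled to heat streams that must be warmed. Each pair of streams that exchanges heat, called a match, needs its own equipment. The sequential design method therefore fixes the utility consumption first and then minimizes the number of matches [1], [2]. This second step is the computational bottleneck of the method, and it defeats exact solvers on instances of moderate size [3], [6].

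Furman and Sahinidis proved that the problem is strongly NP-hard [4]. They gave a 2-approximation for one temperature interval and an $O(k)$-approximation for $k$ intervals [5]. For one interval, Letsios, Kouyialis and Misener lowered the ratio to $3/2$ [6], and Chen, Li and Liang obtained $6/5+\epsilon$ and APX-hardness [8]. For several intervals, [6] shows that the $O(k)$ bound is tight for water-filling heuristics. It also states a logarithmic guarantee for a greedy heuristic. See [7] for a survey. To our knowledge, no constant ratio and no super-constant lower bound has been known.

In this paper we show that the approximability of the problem is polynomial in $k$. We first obtain the ratio $O(\sqrt{k\log k})$ by rounding a linear program and adding random matches that do not depend on the loads (Section III). A similar two-part design is used for directed spanners in [13], and expanders are a known tool in flexibility design [10]. Our analysis uses the sampling lemma of Clarkson [11] and of Gärtner and Welzl [12]. We then prove the lower bounds by a reduction from Label Cover (Section IV). As in reductions for spanners [14], we replicate the edges that select labels. The additional difficulty here is that every pair of streams is available at the same price. The lower bounds conflict with the guarantee stated in [6, Theorem 7], and Section V gives a direct counterexample to it. The longer proofs are in the appendices.

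## II. Modeling Preliminaries

We use the transportation model of [2], as stated in [6]. There are $n$ hot streams $H$, $m$ cold streams $C$, and temperature intervals $1,\dots,k$, listed from the hottest to the coldest. Hot stream $i$ supplies heat $\sigma_{is}\ge0$ in interval $s$. Cold stream $j$ demands heat $\delta_{jt}\ge0$ in interval $t$. All data are rational.

A *node* is a pair $(i,s)$ with $\sigma_{is}>0$ or a pair $(j,t)$ with $\delta_{jt}>0$. The interval of a node $w$ is its *level*, and its supply or demand is its *load* $\beta_w$. There is an *arc* from $(i,s)$ to $(j,t)$ whenever $s\le t$. A *flow* assigns nonnegative amounts $f_{is,jt}$ to the arcs, and its *load vector* lists the total amount at each node. It is a flow *on* $M\subseteq H\times C$ if $f_{is,jt}=0$ whenever $(i,j)\notin M$.

A set $M$ of matches is *feasible* if some flow on $M$ has load vector $\beta$. The smallest size of a feasible set is OPT. We assume that $H\times C$ is feasible and discard streams that have no node.

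**Definition 1.** *A nonnegative vector $r$ on the nodes is a cascade if, for every $\tau$, its sum over hot nodes of level at most $\tau$ is at least its sum over cold nodes of level at most $\tau$, with equality for $\tau=k$.*

The following standard fact underlies the $O(k)$ bound.

**Lemma 1.** *A vector $r$ is the load vector of a flow if and only if it is a cascade. Such a flow can be found in polynomial time using at most $|\operatorname{supp} r|$ arcs.*

*Proof:* Necessity is clear. For sufficiency, repeatedly send as much as possible from the hottest unfinished hot node to the hottest unfinished cold node. If these had levels $s>t$, the cascade inequality would fail at $\tau=t$. Each step finishes a node. □

An instance is *pinched* if total supply equals total demand in every interval. Then no heat can move between intervals, and $M$ must support $k$ separate transportation problems. This is also the problem of designing a sparse flexible production network [9] for $k$ given scenarios.

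*Notation:* We put $N:=n+m$ and $\Lambda:=2+\lceil\log_2k\rceil$. Logarithms written $\log$ are to base 2. The support of $r$ is $\operatorname{supp} r$.

## III. An Approximation Algorithm

Lemma 1 applied to $\beta$ uses up to $kN$ matches. Our plan is to apply it only to a remainder with far fewer nonzero entries. We start from the linear program

$$
\begin{aligned}
\mathrm{LP}:=\min\ &\sum_{i,j}x_{ij}\quad\text{over } x\ge0 \text{ and flows } f \text{ with load vector }\beta,\\
\text{subject to}\ &\sum_t f_{is,jt}\le\sigma_{is}x_{ij}\ \ \forall i,s,j,\qquad \sum_s f_{is,jt}\le\delta_{jt}x_{ij}\ \ \forall i,j,t.
\end{aligned}\tag{1}
$$

The indicator of any feasible set satisfies (1). Summing the constraints shows that the $x_{ij}$ at each stream add up to at least 1. Hence

$$N/2\le \mathrm{LP}\le\mathrm{OPT}.\tag{2}$$

Fix an optimal solution $(x,f^*)$.

### A. Making the Remainder Small

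**Definition 2.** *For $M\subseteq H\times C$, let $\mathcal P(M)$ be the polytope of cascades $r$ such that $\beta-r$ is the load vector of a flow on $M$. Put*

$$c(r):=\sum_w \frac{r_w}{\beta_w},\qquad \Delta(M):=\min_{r\in\mathcal P(M)}c(r).$$

The polytope always contains $\beta$. Enlarging $M$ cannot increase $\Delta(M)$.

**Lemma 2.** *Let $p>0$, and let $M_1$ contain each pair $(i,j)$ independently with probability $\min\{1,px_{ij}\}$. Then $\mathbb E\,\Delta(M_1)\le Nk\Lambda/p$.*

*Proof:* See Appendix A. □

### B. Making the Remainder Sparse

A small value of $c(r)$ is not enough, since $r$ may be tiny but positive at every node. A weak expansion property lets us concentrate the remainder on few nodes.

**Definition 3.** *A set $M$ is $d$-mixing if it contains a match between any $d$ hot streams and any $d$ cold streams.*

**Lemma 3.** *If $M$ is $d$-mixing, every vertex $r$ of $\mathcal P(M)$ satisfies $|\operatorname{supp}r|\le c(r)+2dk$.*

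*Proof:* See Appendix B. □

Lemma 3 places no restriction on the loads, so one random set of matches serves all $k$ intervals. Balancing the two lemmas gives the algorithm.

**Algorithm 1.** *Initialization:* Set $p=\sqrt{k\Lambda}$, $\kappa=\sqrt{2k/\Lambda}$, $d=\lceil N/\kappa\rceil$ and $\rho=\min\{1,\,3\ln(eN/d)/d\}$.

- *S1)* Solve (1) and draw $M_1$ as in Lemma 2.
- *S2)* Draw $M_2$ by including each pair independently with probability $\rho$.
- *S3)* Find a vertex $r$ of $\mathcal P(M_1\cup M_2)$ that minimizes $c(r)$.
- *S4)* Route $r$ by Lemma 1, and let $M_3$ be the set of matches used. Output $M=M_1\cup M_2\cup M_3$.

**Theorem 1.** *Algorithm 1 runs in polynomial time and always returns a feasible set. Its output satisfies*

$$\mathbb E|M|\le 11\sqrt{k\,(2+\lceil\log k\rceil)}\cdot\mathrm{LP}.$$

*Proof:* See Appendix C. □

In the classical setting each stream has a constant heat capacity flow rate between its inlet and outlet temperatures. Then $k<2N$, and Theorem 1 gives the ratio $O(\sqrt{N\log N})$, where the bound of [5] gives $O(N)$.

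## IV. Hardness of Approximation

### A. Two Known Results

A *Label Cover* instance consists of a simple bipartite graph $(U,V,E)$, label sets $\Sigma_U,\Sigma_V$, and a map $\pi_e:\Sigma_U\to\Sigma_V$ for each edge. A labeling $A$ satisfies $e=uv$ if $\pi_e(A(u))=A(v)$. The *value* is the largest fraction of edges satisfied by one labeling.

**Fact 1** ([15]–[17]). *There is a constant $\gamma\in(0,1]$ with the following property. Given a 3SAT formula of size $z$ and an integer $\ell\ge1$, one can construct in time $z^{O(\ell)}$ a $D$-regular Label Cover instance with $D=15^\ell$, $|\Sigma_U|=7^\ell$ and $|\Sigma_V|=2^\ell$. Its value is 1 if the formula is satisfiable, and at most $\theta:=2^{-\gamma\ell}$ otherwise.*

The construction in [17] has degrees $3^\ell$ on $U$ and $5^\ell$ on $V$. Taking $3^\ell$ copies of each vertex of $U$ and $5^\ell$ copies of each vertex of $V$ makes it regular and preserves its value.

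**Fact 2** ([18]). *For $L\le L'$, there is a multiset of $(2^L\log L')^{O(1)}$ strings in $\{0,1\}^{L'}$ in which every pattern on every $L$ positions has frequency within $2^{-L-1}$ of $2^{-L}$. It can be listed in time polynomial in $L'$ and $2^L$.*

For a random string of this multiset, an event depending on at most $L$ bits has between $1/2$ and $3/2$ times its probability under independent uniform bits.

### B. The Construction

Take an instance from Fact 1, and put $\nu=|U|=|V|$ and $R=7^\ell$. Let $q$ be the least power of two that is at least $(96R^3)^2$. In particular $q\ge D^2$ and $q\ge 12D$. Define

$$Y=\mathbb F_q^2,\qquad Q=q^2,\qquad \Omega=\{(y,y')\in Y^2: y_2+y_2'=y_1y_1'\}.$$

An element of $\Omega$ is specified by the $3\log q$ bits of $(y_1,y_2,y_1')$. If it is uniform, then $y$ and $y'$ are each uniform on $Y$.

*Streams.* Each $u\in U$ has *ports* $(u,a,y)$ with $a\in\Sigma_U\cup\{\mathrm{src}\}$ and $y\in Y$. Each $v\in V$ has ports $(v,b,y)$ with $b\in\Sigma_V\cup\{\mathrm{snk}\}$ and $y\in Y$. A source port (src) has one hot stream, a sink port (snk) has one cold stream, and every other port has one of each. We view the match between the hot stream of $P$ and the cold stream of $P'$ as a directed *link* $P\to P'$. Loops are allowed.

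*States.* The *classes* are the elements of $\Sigma_V\cup\{\mathrm{src},\mathrm{snk}\}$. A *state* is a bit string that gives each edge $e$ the following data, on disjoint sets of bits:

- $\log q$ bits, with $e$ called *marked* if they are all zero;
- an element $(y_{e,b},y'_{e,b})\in\Omega$ for every class $b$.

An edge is *active* if it is marked and no adjacent edge is marked. The *gadget* of $e=uv$ consists of the ports

$$(u,\mathrm{src},y_{e,\mathrm{src}}),\qquad (u,a,y_{e,\pi_e(a)})\ \ (a\in\Sigma_U),\qquad (v,b,y'_{e,b})\ \ (b\in\Sigma_V),\qquad (v,\mathrm{snk},y'_{e,\mathrm{snk}}).$$

We assign these ports to the classes src, $\pi_e(a)$, $b$ and snk, respectively. Gadgets of active edges are disjoint.

*Intervals.* Apply Fact 2 with $L=10\log q$, and create one temperature interval for each resulting state. In that interval, the streams in gadgets of active edges have load 1, and all other streams have load 0.

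Each gadget has equally many hot and cold streams, so the instance is pinched. A set $M$ is therefore feasible exactly when it contains a perfect matching of the loaded streams in every interval. The construction takes time $z^{O(\ell)}$, and

$$N\le z^{O(\ell)},\qquad k\le(2^\ell\log z)^{O(1)}.\tag{3}$$

A solution is free to buy shortcuts between classes or between gadgets. The indices $y$ ensure that each shortcut is present in only a small fraction of the intervals.

### C. The Gap

**Lemma 4.** *If the value is 1, then $\mathrm{OPT}\le4\nu Q^2$.*

*Proof:* Let $A$ satisfy every edge. Take the following links:

- all loops, of which there are at most $2\nu RQ\le\nu Q^2$;
- all links $(u,\mathrm{src},y)\to(u,A(u),y')$ and $(v,A(v),y)\to(v,\mathrm{snk},y')$, which number $2\nu Q^2$;
- the links $(u,A(u),y)\to(v,A(v),y')$ for $uv\in E$ and $(y,y')\in\Omega$, which number $\nu Dq^3\le\nu Q^2$.

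Each gadget then contains a path of three links from its source to its sink. This path and the loops at the remaining ports form a perfect matching. □

**Lemma 5.** *If the value is at most $\theta$, then $\mathrm{OPT}>\nu Q^2/(120\sqrt\theta)$.*

*Proof:* See Appendix D. □

**Theorem 2.** *There is an absolute constant $c>0$ such that the following hold, even for pinched instances with loads in $\{0,1\}$.*

1. *Approximating OPT within any constant factor is NP-hard.*
2. *No polynomial-time algorithm has ratio $O(k^c)$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(z^{O(\log\log z)})$.*
3. *For any $\epsilon>0$, no polynomial-time algorithm has ratio $2^{(\log Nk)^{1-\epsilon}}$, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(z^{\operatorname{polylog}z})$.*

*Proof:* Lemmas 4 and 5 give a gap of $2^{\gamma\ell/2}/480$. For part 1, take $\ell$ to be a large constant.

For part 2, take $\ell=\lceil\log\log z\rceil$. By (3), $k\le2^{C_0\ell}$ for an absolute constant $C_0$, so $c=\gamma/(4C_0)$ suffices.

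For part 3, take $\ell=\lceil(\log z)^\alpha\rceil$ with $\alpha/(\alpha+1)>1-\epsilon$. Then $\log Nk=O((\log z)^{\alpha+1})$, and the gap exceeds the stated ratio for large $z$. □

By Markov's inequality, the same bounds apply to the expected ratio of randomized algorithms, under the bounded-error versions of the three assumptions.

The zero loads are not essential. Keep all the streams constructed above, so that $n=m$, and add the same positive amount, less than $1/n$, to every load. By Hall's theorem, a feasible set for the new instance is feasible for the old one. Conversely, $n\le\nu Q^2$ additional matches carry the added heat. The gap thus survives, up to a factor $5/4$, when every stream spans the whole temperature range.

## V. The Greedy Heuristic

The heuristic LHM-LP of [6] repeatedly adds the match that most increases the maximum heat exchanged. This maximum is computed subject to the heat residual at each interval boundary, which is zero in a pinched instance. Theorem 7 of [6] states that the ratio is $O(\log n+\log(h_{\max}/\epsilon))$, where $h_{\max}$ is the largest total supply of a stream and $\epsilon$ is the required precision.

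**Proposition 1.** *For every $k\ge2$, there is an instance with $n=m=k+1$, constant heat capacity flow rates, integer loads and $h_{\max}=k^2$, on which LHM-LP returns more than $(k/2)\,\mathrm{OPT}$ matches.*

*Proof:* Hot stream 0 and cold stream 0 have load $k$ in every interval. For $1\le i\le k$, hot stream $i$ has load $k$ in interval $i$ only. For $1\le j\le k$, cold stream $j$ has load 1 in every interval. The instance is pinched, and the $2k$ matches $(i,0)$ and $(0,j)$ with $i,j\ge1$ are feasible.

The heuristic first takes $(0,0)$, which exchanges $k^2$ units, while any other match exchanges at most $k$. Suppose it has since taken only matches $(i,j)$ with $i,j\ge1$. Another such match gains one unit. A match $(i,0)$ gains nothing, because cold stream 0 is full and the other cold streams gain no partner. Likewise, a match $(0,j)$ gains nothing, because hot stream 0 is exhausted and the other hot streams gain no partner. By induction the heuristic returns $k^2+1$ matches. □

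The logarithmic guarantee therefore fails, independently of any complexity assumption.

## VI. Concluding Remarks

The minimum number of matches problem has no constant-factor approximation unless P = NP. Under the randomized form of the assumption in part 2 of Theorem 2, its best ratio as a function of $k$ lies between $k^c$ and $O(\sqrt{k\log k})$. Theorem 1 also bounds the integrality gap of (1), which may be useful in exact solvers.

Two questions remain. The first is the true exponent, since our constant $c$ is small and was not optimized. The second concerns constant heat capacity flow rates. Theorem 1 and Proposition 1 apply to that case, but our hard instances have loads that vary with temperature, so we do not exclude a constant ratio there.

## Appendices

### A. Proof of Lemma 2

*Blocks.* We partition the pairs of levels $s\le t$ into blocks $S\times T$. First take the $k$ blocks $\{t\}\times\{t\}$. Next split the levels into a hotter half $S$ and a colder half $T$, take the block $S\times T$, and recurse on both halves. The recursion has depth $\lceil\log k\rceil$, so

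$$\sum_{\text{blocks}}(|S|+|T|)\le k\Lambda.\tag{4}$$

Fix a block $B=S\times T$. Let $a$ be the load vector of the part of $f^*$ whose levels lie in $B$. Define $\Delta_B(M)$ as the minimum of $c(r)$ over $0\le r\le a$ and amounts $\mu_{ij}\ge0$, $(i,j)\in M$, subject to

$$\sum_j\mu_{ij}=\sum_{s\in S}(a_{is}-r_{is})\ \ \forall i,\qquad \sum_i\mu_{ij}=\sum_{t\in T}(a_{jt}-r_{jt})\ \ \forall j.\tag{5}$$

The choice $r=a$, $\mu=0$ is always allowed.

Within the block, every hot node has an arc to every cold node. Splitting each $\mu_{ij}$ proportionally over the levels shows that $a-r$ is the load vector of a flow on $M$. The hot and cold totals of $r$ are equal, so $r$ is a cascade. Adding the solutions of all blocks gives

$$\Delta(M)\le\sum_B\Delta_B(M).\tag{6}$$

*Prices.* Attach multipliers $\lambda_i$ and $-\lambda_j$ to the constraints (5). Linear programming duality shows that $\Delta_B(M)$ is the maximum of the concave function

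$$G(\lambda)=\sum_{i,j}\ \sum_{s\in S,\,t\in T}f^*_{is,jt}\Big[\min\Big\{\lambda_i,\frac1{\sigma_{is}}\Big\}+\min\Big\{-\lambda_j,\frac1{\delta_{jt}}\Big\}\Big]$$

over the cone $K(M)=\{\lambda\in\mathbb R^N:\lambda_i\le\lambda_j\ \forall(i,j)\in M\}$. The inner sum ranges over existing arcs.

Say that $\lambda$ *violates* $(i,j)$ if $\lambda_i>\lambda_j$. For a pair that is not violated, the bracket is at most $\lambda_i-\lambda_j\le0$. For any pair it is at most $1/\sigma_{is}+1/\delta_{jt}$. The constraints of (1) therefore give

$$G(\lambda)\le(|S|+|T|)\sum_{(i,j)\text{ violated by }\lambda}x_{ij}.\tag{7}$$

For $\eta>0$, let $\lambda(M)$ be the unique maximizer of $G(\lambda)-\eta\|\lambda\|^2$ on $K(M)$. Comparing it with a maximizer of $G$ gives

$$\Delta_B(M)\le G(\lambda(M))+C_1\eta.\tag{8}$$

Here $C_1$ is independent of $\eta$ and $M$, because there are finitely many sets $M$.

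*Sampling.* The following argument is that of [11], [12]. By the optimality conditions, some supergradient of the objective at $\lambda(M)$ is a nonnegative combination of the normals of tight constraints. Carathéodory's theorem reduces this combination to at most $N$ constraints. So there is $M'\subseteq M$ with $|M'|\le N$ and $\lambda(M')=\lambda(M)$.

If $e\in M\setminus M'$, then $\lambda(M\setminus\{e\})=\lambda(M)$, which does not violate $e$. Hence at most $N$ pairs $e\in M$ are violated by $\lambda(M\setminus\{e\})$.

Put $p_e=\min\{1,px_e\}$, and let $\mathcal V_e$ be the event that $\lambda(M_1\setminus\{e\})$ violates $e$. This event is independent of whether $e\in M_1$. Thus

$$\sum_e p_e\Pr(\mathcal V_e)=\mathbb E\,\big|\{e\in M_1:\mathcal V_e\text{ occurs}\}\big|\le N.$$

If $\lambda(M_1)$ violates $e$, then $e\notin M_1$. In that case $\mathcal V_e$ occurs, and $p_e<1$, so $x_e=p_e/p$. The sum in (7), evaluated at $\lambda(M_1)$, therefore has expectation at most $N/p$.

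Letting $\eta\to0$ in (8) gives $\mathbb E\,\Delta_B(M_1)\le(|S|+|T|)N/p$. The lemma follows from (4) and (6). □

### B. Proof of Lemma 3

At most $c(r)$ nodes have $r_w=\beta_w$. It remains to bound the size of $F=\{w:0<r_w<\beta_w\}$.

Let $f$ be a flow on $M$ with load vector $\beta-r$. Form a digraph $\Gamma$ on the nodes. It contains every arc whose pair of streams lies in $M$, and the reverse of every arc with positive flow. Call a strong component of $\Gamma$ *occupied* if it contains an arc with positive flow. Let $J$ be the number of occupied components. Every node of $F$ lies in one of them.

*First, $|F|\le J+k-1$.* Otherwise there is a nonzero $\zeta\in\mathbb R^F$ that sums to zero on each occupied component, and also on the nodes of level at most $\tau$ for every $\tau<k$.

Within each component, send heat along directed paths of $\Gamma$ from the nodes with $\zeta_w>0$ to those with $\zeta_w<0$. For small $\eta>0$, this produces a flow on $M$ whose net outflow at each $w$ has changed by $\eta\zeta_w$. The remainder changes by $-\eta\zeta_w$ at hot nodes and by $\eta\zeta_w$ at cold nodes. It stays nonnegative, and the differences in Definition 1 are unchanged, so it stays in $\mathcal P(M)$.

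The same construction applies to $-\zeta$. Then $r$ is the midpoint of two distinct points of $\mathcal P(M)$, a contradiction.

*Second, $J\le k(2d-1)$.* Choose an arc with positive flow in each occupied component, and group the components by the level of the hot end of this arc. Consider the group of level $s$. List its components so that $\Gamma$ has no arc from a later component to an earlier one. Let their chosen arcs be

$$(i_1,s)\to(j_1,t_1),\ \dots,\ (i_h,s)\to(j_h,t_h).$$

The streams $i_1,\dots,i_h$ are distinct. For $a<b$ we have $(i_b,j_a)\notin M$. Otherwise, since $s\le t_a$, the arc $(i_b,s)\to(j_a,t_a)$ would lead to an earlier component. As $(i_b,j_b)\in M$, it also follows that $j_1,\dots,j_h$ are distinct.

If $h\ge2d$, there is no match between the last $d$ hot streams and the first $d$ cold streams. This contradicts the mixing property, so $h\le2d-1$.

Combining the two bounds gives $|F|<2dk$. □

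### C. Proof of Theorem 1

The output is feasible by Definition 2 and Lemma 1. For S3, minimize $c(r)$ and then each coordinate of $r$ in turn, over the polytope in the variables $(r,f)$. This lexicographic minimization takes polynomial time and yields a vertex of $\mathcal P(M_1\cup M_2)$.

If $k>N^2$, then $|M|\le nm\le N\sqrt k/4\le p\,\mathrm{LP}$ by (2). Assume now that $k\le N^2$. Since $2\le\Lambda\le2k$, we have $1\le\kappa\le\sqrt k$ and $1\le d\le N$.

Clearly $\mathbb E|M_1|\le p\,\mathrm{LP}$. Using $d\ge N/\kappa$, $nm\le N^2/4$ and $\ln(e\kappa)\le\Lambda/2$, we get

$$\mathbb E|M_2|\le\tfrac34N\kappa\ln(e\kappa)\le\tfrac38N\kappa\Lambda\le0.54\,Np.$$

If $\rho=1$, then $M_2$ is $d$-mixing. Otherwise it fails to be so with probability at most

$$\binom nd\binom md e^{-\rho d^2}\le\Big(\frac{eN}d\Big)^{-d}\le\frac d{eN}.$$

In the event of failure we still have $|M_3|\le kN$. Lemmas 1–3 therefore give

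$$\mathbb E|M_3|\le\frac{Nk\Lambda}p+2dk+\frac{dk}e.$$

The first term equals $Np$. Moreover,

$$dk\le \frac{Nk}{\kappa}+k\le \frac{Np}{\sqrt2}+N\sqrt k\le\sqrt2\,Np.$$

Thus $\mathbb E|M_3|\le4.36\,Np$. Altogether, $\mathbb E|M|\le p\,\mathrm{LP}+4.9\,Np\le11\,p\,\mathrm{LP}$ by (2). □

### D. Proof of Lemma 5

*D1. A mixing inequality.* For $\xi,\psi:Y\to[0,R+1]$ with averages $\bar\xi,\bar\psi$, we claim that

$$\frac1{q^3}\sum_{(y,y')\in\Omega}\xi(y)\psi(y')\le\bar\xi\,\bar\psi+\frac{(R+1)^2}{\sqrt q}.\tag{9}$$

Let $W$ be the adjacency matrix of the $q$-regular bipartite graph $\Omega$. Two distinct points have one common neighbor if their first coordinates differ, and none otherwise. Hence $WW^T=qI+\mathbf 1\mathbf 1^T-Z$, where $Z$ is block diagonal with all-ones blocks and so is positive semidefinite. It follows that $W$ has norm at most $\sqrt q$ on vectors orthogonal to $\mathbf 1$. Applying this to $\xi-\bar\xi$ and $\psi-\bar\psi$, each of norm at most $(R+1)q$, proves (9).

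*D2. Three ways to serve a gadget.* Let $M$ be feasible, and write $|M|=g\nu Q^2$. Call a link *local* if its two ports belong to the same vertex of $U\cup V$.

Fix an interval and a perfect matching for it in $M$. Following the matching from the source of an active edge $e=uv$ gives a path that ends at some sink. At least one of the following holds.

- (a) The path leaves the gadget of $e$.
- (b) The gadget contains a nonlocal link of $M$ between two different classes.
- (c) The gadget contains a local link of $M$ at $u$ that enters a class $b\in\Sigma_V$, and a local link of $M$ at $v$ that leaves $b$. The class of the first link's tail, the class $b$, and the class of the second link's head are all distinct.

Indeed, suppose that (a) and (b) fail. The classes visited by the path form a walk from src to snk. Erase the cycles of this walk. Each remaining step is a local link. The first is at $u$ and the last is at $v$, so some step at $u$ is immediately followed by a step at $v$. These two links satisfy (c).

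*D3. Counting.* Choose an interval uniformly at random. Each elementary event below depends on at most $10\log q$ bits, so Fact 2 applies. An edge is active with probability at least

$$\frac1{2q}-2D\cdot\frac3{2q^2}\ge\frac1{4q}.\tag{10}$$

*Case (a).* The path of $e$ uses a link from its gadget to that of another active edge. For a fixed link, there are at most $D^2$ choices for the two edges. Each choice requires two marks and two prescribed indices, which has probability at most $3/(2q^2Q^2)$. Since $D^2\le q$, the expected number of edges in case (a) is at most $\frac3{2q}\,g\nu$.

*Case (b).* A nonlocal link inside a gadget determines the edge $e$. The edge must be marked, and two different classes must have prescribed indices. This has probability at most $3/(2qQ^2)$. The expected number of edges in case (b) is again at most $\frac3{2q}\,g\nu$.

*Case (c).* For $a\in\Sigma_U$, let $Q\,\xi_{u,a}(y)$ be the number of local links of $M$ with head $(u,a,y)$. For $b\in\Sigma_V$, let $Q\,\psi_{v,b}(y')$ be the number of local links of $M$ with tail $(v,b,y')$. Both functions take values in $[0,R+1]$.

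A pair of links as in (c) has middle ports $(u,a,y)$ and $(v,\pi_e(a),y')$ with $(y,y')\in\Omega$. Under independent uniform bits, it lies in the gadget with probability $q^{-3}Q^{-2}$, because its three classes are distinct. By (9) and $R(R+1)^2/\sqrt q\le1/24$,

$$\Pr\big(e\text{ is marked and (c) holds}\big)\le\frac3{2q}\Big[\sum_{a\in\Sigma_U}\bar\xi_{u,a}\,\bar\psi_{v,\pi_e(a)}+\frac1{24}\Big].\tag{11}$$

Define the weights $m_u=\sum_a\bar\xi_{u,a}$ and $m_v=\sum_b\bar\psi_{v,b}$. Their total over all vertices is at most $|M|/Q^2=g\nu$. Call an edge *heavy* if one of its endpoints has weight above $24g$, and *light* otherwise. At most $|E|/24$ edges are heavy, and each is marked with probability at most $3/(2q)$.

Now label the vertices independently. Give $u$ the label $a$ with probability $\bar\xi_{u,a}/m_u$, and give $v$ the label $b$ with probability $\bar\psi_{v,b}/m_v$. Vertices of weight zero are labeled arbitrarily. The expected number of satisfied edges is at most $\theta|E|$, so

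$$\sum_{e=uv\text{ light}}\ \sum_a\bar\xi_{u,a}\,\bar\psi_{v,\pi_e(a)}\le(24g)^2\theta|E|.\tag{12}$$

*D4. Conclusion.* Every active edge is in case (a), is in case (b), is heavy, or is a light edge in case (c). Combining (10)–(12) with the other three bounds gives

$$\frac{|E|}{4q}\le\frac3{2q}\Big[2g\nu+\frac{|E|}{24}+576g^2\theta|E|+\frac{|E|}{24}\Big].$$

Since $|E|=\nu D$ and $1/D\le\theta$, this implies

$$\frac1{12}\le2g\theta+576g^2\theta.$$

If $g\le1/(120\sqrt\theta)$, the right side is at most $1/60+1/25<1/12$. Hence $g>1/(120\sqrt\theta)$. □
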